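\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal A}
\newcommand{\cc}{\mathbb C}
\newcommand{\rr}{\mathbb R}
\newcommand{\nn}{\mathbb N}
\newcommand{\zz}{\mathbb Z}
\newcommand{\LL}{\mathbb L}
\newcommand{\ot}{\otimes}
\newcommand{\ep}{\varepsilon}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title[Stability under external products]{Stability of spectral metric spaces under external products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the spectral metric spaces whose external product with every spectral metric space is again a spectral metric space: they are exactly Kaad's matrix spectral metric spaces. We answer Kaad's question on external products in the negative by exhibiting a finitely summable spectral metric space on the CAR algebra whose external square has infinite diameter. On the other hand, we prove that every finite external product of word length triples of hyperbolic groups is a spectral metric space, although the factors need not satisfy the matrix condition.
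\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
A unital spectral triple $(\A,H,D)$ measures the distance between two states on $\A$ by testing them against the elements whose commutator with $D$ is a contraction, \cite{Con}. When this distance induces the weak-$*$-topology, one obtains a compact quantum metric space in the sense of Rieffel, \cite{Rie}, and the triple is called a spectral metric space, \cite{BMR}. For spectral triples the role of the Cartesian product is played by the external product of Baaj and Julg, \cite{BaJu}. This led Kaad to pose the following problem in \cite{Kaa}:
\medskip

\emph{Is the class of spectral metric spaces closed under external products?}
\medskip

Kaad introduced the subclass of \emph{matrix} spectral metric spaces, for which finite dimensional approximations exist uniformly over all matrix sizes. He proved that this subclass is closed under external products, \cite[Theorem 1.1]{Kaa}. Farsi and Latr\'emoli\`ere gave a positive answer when one factor is commutative, \cite{FaLa}. More recently, Austad and Kyed showed that a single matrix factor suffices, and that the word length triple of the free group $\mathbb F_2$ is a spectral metric space which fails the matrix condition, \cite{AuKy}. These product theorems give sufficient conditions. They do not decide whether any condition is needed.

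Our main result says that the matrix condition is also necessary. We write $L(x)$ for the norm of the commutator of $D$ with a matrix $x$ over $\A$, and $Q_R$ for the spectral projection of $D$ associated with $[-R,R]$.

\begin{thm}\label{t:main}
For a spectral metric space $T=(\A,H,D)$ the following conditions are equivalent:
\begin{enumerate}
\item $T$ is a matrix spectral metric space;
\item $T\times T'$ is a spectral metric space for every spectral metric space $T'$;
\item $T\times T'$ is a spectral metric space for every spectral metric space $T'$ which is $p$-summable for all $p>0$ and whose algebra is the unitization of an algebraic direct sum of matrix algebras;
\item for every $\ep>0$ there exists an $R>0$ such that
\[
\|x\|\le\|Q_RxQ_R\|+\ep L(x)\quad\text{for all }n\in\nn\text{ and }x\in M_n(\A).
\]
\end{enumerate}
\end{thm}

The implication $(1)\Rightarrow(2)$ is the result of Austad and Kyed mentioned above, and we include a short proof. Our contribution is the passage from $(3)$ back to $(1)$. Since condition $(2)$ is inherited by external products, Theorem \ref{t:main} contains Kaad's theorem. It also shows that $(2)$ forces the $C^*$-closure of $\A$ to be exact.

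Theorem \ref{t:main} and the example of $\mathbb F_2$ already give a negative answer to Kaad's question. In fact the answer is negative even for the square of a finitely summable triple on a simple AF algebra. The examples are among the triples constructed by Christensen and Ivan, \cite{ChIv}.

\begin{thm}\label{t:car}
There are finitely summable unital spectral triples $T_s$, $s>0$, on a dense $*$-subalgebra of the CAR algebra such that:
\begin{enumerate}
\item $T_s$ is a spectral metric space if and only if $s>1/2$;
\item $T_s$ is a matrix spectral metric space if and only if $s>1$;
\item $T_s\times T_t$ is a spectral metric space if and only if $\min\{s,t\}>1/2$ and $\max\{s,t\}>1$.
\end{enumerate}
For $1/2<s<1$, the state space of $T_s\times T_s$ has infinite diameter.
\end{thm}

One might now suspect that a product can only be a spectral metric space when one of its factors satisfies the matrix condition. Our last result shows that this is false. It extends the theorem of Ozawa and Rieffel on hyperbolic groups, \cite{OzRi}, to arbitrary finite external products, and it applies in particular to all external powers of the triple of $\mathbb F_2$.

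\begin{thm}\label{t:hyp}
Let $G_1,\dots,G_r$ be hyperbolic groups with word length functions. The external product of the associated triples $(\cc[G_i],\ell^2(G_i),D_i)$ is a spectral metric space.
\end{thm}

This theorem concerns the external product. The word length $|g_1|+\dots+|g_r|$ on the product group gives a smaller seminorm, studied in \cite{AuKy} when one of two factors is finite, abelian or infinite dihedral. We do not settle the corresponding question for that seminorm.

Let us describe the proofs. If condition $(4)$ of Theorem \ref{t:main} fails, then functional calculus yields matrices over $\A$ of norm one, with bounded commutators, which asymptotically vanish on the low spectrum of $D$. The Leibniz rule forces all their columns to be small, and we construct a second factor whose Dirac operator only detects rows and columns. Conversely, Arveson's extension theorem turns $(4)$ into completely positive approximations. For Theorem \ref{t:hyp} we estimate the trace of a cube by sorting triangles in the product group according to their side lengths. We then pass to the operator norm by the level set iteration of De Giorgi, \cite{DeG}.

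\subsection{Standing conventions}
The bounded operators on a Hilbert space $H$ are denoted by $\LL(H)$. Tensor products of algebras are algebraic and carry the minimal $C^*$-norm. We identify $M_n(\A)$ with $\A\ot M_n(\cc)$. Linear maps on $\A$ are applied entrywise to matrices, and operators on $H$ act diagonally on $H\ot\cc^n$, without any change of notation. For a unit vector $\zeta\in\cc^n$ we let $W_\zeta:H\to H\ot\cc^n$ be the isometry $\xi\mapsto\xi\ot\zeta$. The symbol $\one[\,\cdot\,]$ is the indicator of a condition.

\section{Preliminaries}

\subsection{Spectral metric spaces}
A \emph{unital spectral triple} $T=(\A,H,D)$ consists of a unital $*$-subalgebra $\A\subseteq\LL(H)$, with $H$ separable, and a selfadjoint operator $D$ with compact resolvent. Each $a\in\A$ is required to preserve the domain of $D$, and $[D,a]$ is required to extend to a bounded operator $d(a)$. The triple is \emph{$p$-summable} if $(1+D^2)^{-p/2}$ is of trace class. We put $L(x):=\|d(x)\|$ for $x\in M_n(\A)$ and note that
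\[
L(x^*)=L(x),\quad L(xy)\le\|x\|L(y)+L(x)\|y\|,\quad L(W_\zeta^*xW_{\zeta'})\le L(x).
\]
The triple is a \emph{spectral metric space} if the distance
\[
(\varphi,\psi)\mapsto\sup\{|\varphi(a)-\psi(a)|\mid a\in\A,\ L(a)\le1\}
\]
metrizes the weak-$*$-topology on the state space. We use the following criterion, see \cite[Theorem 1.8]{Rie} and \cite[Proposition 1.3]{OzRi}.

\begin{thm}\label{t:rieffel}
Let $\varphi$ be a state on $\A$. The following conditions are equivalent:
\begin{enumerate}
\item $T$ is a spectral metric space;
\item the image of $\{a\in\A\mid L(a)\le1\}$ in $\A/\cc$ is totally bounded;
\item the set $\{a\in\A\mid L(a)\le1,\ \varphi(a)=0\}$ is totally bounded.
\end{enumerate}
\end{thm}

In a spectral metric space, every subset of $\A$ on which $L$ and $|\varphi|$ are bounded is therefore totally bounded. Moreover, there is a constant $C$ with
\begin{equation}\label{eq:diam}
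\|a-\varphi(a)\|\le CL(a)\quad\text{for all }a\in\A.
\end{equation}

\begin{dfn}[\cite{Kaa}]
A \emph{matricial $\ep$-approximation} of $T$ is a pair of unital linear maps $\iota,\Phi$ from $\A$ to an operator system, where $\iota$ is completely isometric, $\Phi$ is completely positive of finite rank, and
\[
\|\iota(x)-\Phi(x)\|\le\ep L(x)\quad\text{for all }n\in\nn\text{ and }x\in M_n(\A).
\]
The triple $T$ is a \emph{matrix spectral metric space} if such a pair exists for every $\ep>0$ and there is a constant $C$ with $\operatorname{dist}(x,M_n(\cc))\le CL(x)$ for all $n\in\nn$ and $x\in M_n(\A)$.
\end{dfn}

\subsection{External products}
The external product of unital spectral triples $T_i=(\A_i,H_i,D_i)$, $i=1,2$, is a unital spectral triple $T_1\times T_2$ with algebra $\A_1\ot\A_2$. If $T_1$ is even with grading $\gamma$, its Dirac operator is the closure of $D_1\ot1+\gamma\ot D_2$. The other parities are described in \cite[Section 7]{Kaa}. It is shown there that, for all parities and all matrix sizes, the seminorm $L$ of the product dominates
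\[
L_1(z):=\|(d_1\ot1)(z)\|\quad\text{and}\quad L_2(z):=\|(1\ot d_2)(z)\|.
\]
The formulae for the commutator given there also show that $L\le L_1+L_2$.

For a finite rank projection $P$ on $H_2$ we regard $z_P:=(1\ot P)z(1\ot P)$ as a matrix over $\A_1$. Every linear map $\beta$ from $\A_1$ to a $C^*$-algebra satisfies
\begin{equation}\label{eq:compress}
\|(\beta\ot1)(z)\|=\sup_P\|\beta(z_P)\|.
\end{equation}
By induction, an $r$-fold external product with any bracketing thus satisfies
\begin{equation}\label{eq:product}
\max_iL_i(z)\le L(z)\le\sum_iL_i(z),
\end{equation}
where $L_i(z)$ is the norm of the result of applying $d_i$ to the $i$-th tensor factor of $z$. This is all that we need to know about external products.

\subsection{Functional calculus}
Let $\A^1$ be the completion of $\A$ in the norm $\|\cdot\|+L(\cdot)$. Since $d$ is closable, $\A^1$ is a Banach $*$-algebra contained in $\LL(H)$, and $d$ and $L$ extend to it. For $f:\rr\to\rr$ with $f'\in C_c^\infty(\rr)$ we write $f'(s)=\int g(\omega)e^{i\omega s}\,d\omega$ and put $\kappa(f):=\|g\|_{L^1}$. This number is invariant under translations of $f$, and $\kappa(f(\cdot/h))=\kappa(f)/h$ for $h>0$. The next lemma is standard.

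\begin{lemma}\label{l:calculus}
For selfadjoint $x\in M_n(\A)$ we have $f(x)\in M_n(\A^1)$ and
\[
L(f(x))\le\kappa(f)L(x),\qquad\|[f(D),x]\|\le\kappa(f)L(x).
\]
\end{lemma}
\begin{proof}
We have $f(s)=f(0)+\int g(\omega)(i\omega)^{-1}(e^{i\omega s}-1)\,d\omega$. Duhamel's formula bounds both $L(e^{i\omega x})$ and $\|[e^{i\omega D},x]\|$ by $|\omega|L(x)$. Hence the integral for $f(x)$ converges in $M_n(\A^1)$, the integral for $f(D)$ converges on each vector in the domain of $D$, and both estimates follow.
\end{proof}

\section{Approximation by spectral compressions}
Throughout this section $T=(\A,H,D)$ is a spectral metric space. The projections $Q_R$ have finite rank and converge strongly to the identity as $R\to\infty$. The compressions $Q_RxQ_R$ are the spectral truncations of \cite{CoSu}.

\begin{dfn}
We say that $T$ has the \emph{compression property} if it satisfies condition $(4)$ of Theorem \ref{t:main}.
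\end{dfn}

It suffices to test this condition on selfadjoint matrices, since $x$ may be replaced by $\left(\begin{smallmatrix}0&x\\x^*&0\end{smallmatrix}\right)$.

\begin{prop}\label{p:arveson}
Suppose that $T$ has the compression property. For every $\ep>0$ there are an $R>0$ and a unital completely positive map $\Psi:\LL(Q_RH)\to\LL(H)$ such that
\begin{equation}\label{eq:psi}
\|x-\Psi(Q_RxQ_R)\|\le\ep L(x)\quad\text{for all }n\in\nn\text{ and }x\in M_n(\A).
\end{equation}
Moreover, $T$ is a matrix spectral metric space.
\end{prop}
\begin{proof}
Choose $Q=Q_R$ for the given $\ep$ as in the compression property. We first observe that, for selfadjoint $x\in M_n(\A)$,
\begin{equation}\label{eq:order}
L(x)\le1\ \text{ and }\ QxQ\ge\ep Q\quad\Longrightarrow\quad x\ge0.
\end{equation}
Indeed, with $t=\|x\|$ we have $0\le Q(t-x)Q\le(t-\ep)Q$. The compression property gives $\|t-x\|\le t$, and hence $x\ge0$.

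Put $\partial:=i\cdot d$ and define the $*$-preserving linear map
\begin{gather*}
J:\A\oplus\cc\to\LL(QH)\oplus\LL(H)\oplus\LL(H),\\
J(a,\alpha):=\big(QaQ-\ep\alpha Q,\ \alpha+\partial(a),\ \alpha-\partial(a)\big).
\end{gather*}
If $J(a,\alpha)=0$, then $\alpha=0$, $L(a)=0$ and $QaQ=0$, so that $a=0$. Thus $J$ is injective. Its image is an operator system because $J(1+\ep,1)$ is the unit.

We claim that the map $J(a,\alpha)\mapsto a$ is completely positive. Let $x\in M_n(\A)$ and $\alpha\in M_n(\cc)$ satisfy $J(x,\alpha)\ge0$. Then $x$ is selfadjoint, and adding the last two components shows that $\alpha\ge0$. After adding an arbitrarily small multiple of $(1+\ep,1)$ we may assume that $\alpha$ is invertible. After conjugating by $\alpha^{-1/2}$ we may assume that $\alpha=1$. Positivity of $J(x,1)$ is now the hypothesis of \eqref{eq:order}, and the claim follows.

By Arveson's extension theorem, \cite[Theorem 7.5]{Pau}, our map extends to a completely positive map from $\LL(QH)\oplus\LL(H)\oplus\LL(H)$ to $\LL(H)$. Let $\Psi,\Theta_+,\Theta_-$ be its restrictions to the three summands. Evaluation on $J(1,0)$, $J(0,1)$ and $J(a,0)$ yields
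\[
\Psi(Q)=1,\quad\Theta_+(1)+\Theta_-(1)=\ep,\quad a-\Psi(QaQ)=\Theta_+(\partial a)+\Theta_-(-\partial a).
\]
The completely positive map $(u,v)\mapsto\Theta_+(u)+\Theta_-(v)$ therefore has completely bounded norm $\ep$, and \eqref{eq:psi} follows. In particular, the inclusion $\A\subseteq\LL(H)$ and the map $\Phi:=\Psi(Q\cdot Q)$ form a matricial $\ep$-approximation.

It remains to bound the distance to the scalar matrices. Fix one such $\Phi$ and a state $\varphi$. Write $\Phi(a)-\varphi(a)=\sum_{i=1}^m\mu_i(a)b_i$ with linearly independent operators $b_i$. The functionals $\mu_i$ are bounded and vanish at $1$, so \eqref{eq:diam} gives constants $C_i$ with $|\mu_i(a)|\le C_iL(a)$. Applying this to the elements $W_\zeta^*xW_{\zeta'}$, we get $\|\mu_i(x)\|\le C_iL(x)$ for all $x\in M_n(\A)$. Hence
\[
\|x-\varphi(x)\|\le\Big(\ep+\sum_iC_i\|b_i\|\Big)L(x),
\]
with a constant independent of $n$.
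\end{proof}

We turn to the case where the compression property fails. The following estimate locates the part of the spectrum of $x$ which a compression does not see.

\begin{lemma}\label{l:local}
There is a universal constant $c$ with the following property. Let $x\in M_n(\A)$ be selfadjoint, let $R,\eta>0$, and put $r:=\|Q_{2R}xQ_{2R}\|$. The spectral projection $E$ of $x$ associated with $[r+\eta,\infty)$ satisfies
\[
\|Q_RE\|\le\frac{c\,L(x)}{\eta R}.
\]
\end{lemma}
\begin{proof}
Fix a smooth function $\chi$ which is supported in $[-2,2]$ and equal to one on $[-1,1]$. Put $h:=\chi(D/R)$ and $x':=Q_{2R}xQ_{2R}$. Since $h=Q_{2R}h$, we have
\[
hx=x'h+Q_{2R}[h,x].
\]
Functional calculus gives an operator $w=Ew$ with $xw=E$ and $\|w\|\le(r+\eta)^{-1}$. Multiplying the above identity by $w$ from the right and using Lemma \ref{l:calculus}, we obtain
\[
(r+\eta)\|hE\|\le r\|hE\|+\kappa(\chi)L(x)/R.
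\]
Since $Q_R=Q_Rh$, the lemma holds with $c=\kappa(\chi)$.
\end{proof}

\begin{prop}\label{p:columns}
Suppose that $T$ does not have the compression property. Then there are selfadjoint matrices $y_j\in M_{n_j}(\A)$, $j\in\nn$, such that
\[
\|y_j\|=1,\qquad\sup_jL(y_j)<\infty,\qquad c_j:=\max_{\|\zeta\|=1}\|y_jW_\zeta\|\longrightarrow0.
\]
\end{prop}
\begin{proof}
There are an $\ep>0$ and selfadjoint matrices $x_j\in M_{n_j}(\A)$ with $\|x_j\|>r_j+\ep L(x_j)$, where $r_j:=\|Q_{2j}x_jQ_{2j}\|$. After multiplying $x_j$ by a real number we may assume that $L(x_j)\le1$, that $\|x_j\|\ge r_j+\ep$, and that $\|x_j\|$ lies in the spectrum of $x_j$.

Fix a smooth function $f$ supported in $(-\ep/2,\ep/2)$ with $0\le f\le1=f(0)$. The element $y_j':=f(x_j-\|x_j\|)$ has norm one and $L(y_j')\le\kappa(f)$. It is supported on the spectral projection of $x_j$ associated with $[r_j+\ep/2,\infty)$, so Lemma \ref{l:local} gives $\|y_j'Q_j\|\le2c/(\ep j)$. Approximating $y_j'$ in $M_{n_j}(\A^1)$ and normalizing, we obtain selfadjoint $y_j\in M_{n_j}(\A)$ with
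\[
\|y_j\|=1,\qquad L(y_j)\le\kappa(f)+1,\qquad\|y_jQ_j\|\to0.
\]

Choose unit vectors $\zeta_j$ attaining the maxima $c_j$ and put $a_j:=W_{\zeta_j}^*y_j^2W_{\zeta_j}\in\A$. Then $\|a_j\|=c_j^2\le1$, and $L(a_j)\le2\kappa(f)+2$ by the Leibniz rule. Since $T$ is a spectral metric space, the sequence $(a_j)$ is totally bounded. It converges strongly to zero because $\|a_jQ_j\|\le\|y_jQ_j\|\to0$. Hence it converges to zero in norm, which means that $c_j\to0$.
\end{proof}

\section{A characterization of matrix spectral metric spaces}
The aim of this section is to prove Theorem \ref{t:main}. We begin with the known implication.

\begin{prop}[Austad--Kyed, \cite{AuKy}]\label{p:onefactor}
If $T=(\A,H,D)$ is a matrix spectral metric space and $T'=(\A',H',D')$ is a spectral metric space, then $T\times T'$ is a spectral metric space.
\end{prop}
\begin{proof}
Fix states $\varphi$ on $\A$ and $\psi$ on $\A'$. By \eqref{eq:product} it suffices to show that
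\[
\mathcal K:=\{z\in\A\ot\A'\mid L_1(z)\le1,\ L_2(z)\le1,\ (\varphi\ot\psi)(z)=0\}
\]
is totally bounded. For $z\in\mathcal K$, the estimate \eqref{eq:diam} gives $\|(1\ot\psi)(z)\|\le C$. If $\mu$ is a bounded functional on $\A$, the element $b=(\mu\ot1)(z)$ therefore satisfies $\|d'(b)\|\le\|\mu\|$ and $|\psi(b)|\le C\|\mu\|$. Thus $(\mu\ot1)(\mathcal K)$ is totally bounded.

Let $(\iota,\Phi)$ be a matricial $\ep$-approximation of $T$. As $\Phi$ is bounded and of finite rank, $(\Phi\ot1)(\mathcal K)$ is totally bounded. By \eqref{eq:compress}, the map $\iota\ot1$ is isometric and differs from $\Phi\ot1$ by at most $\ep$ on $\mathcal K$. So $\mathcal K$ has a finite $3\ep$-net for every $\ep>0$.
\end{proof}

The triple constructed in the next proof is a sum of finite dimensional blocks with freely adjustable eigenvalues, in the spirit of \cite{ChIv2}.

\begin{prop}\label{p:partner}
Let $T$ be a spectral metric space without the compression property. There is a spectral metric space $T'$ of the kind described in Theorem \ref{t:main} $(3)$ such that $T\times T'$ is not a spectral metric space.
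\end{prop}
\begin{proof}
Take $y_j$, $n_j$ and $c_j$ from Proposition \ref{p:columns}, and note that $c_j>0$. Let $\A'$ be the unitization of the algebraic direct sum $\bigoplus_jM_{n_j}(\cc)$. We write its elements as $b=\alpha+\sum_jb_j$ with $\alpha\in\cc$. Choose a finite $\frac12$-net $Z_j$ in the unit sphere of $\cc^{n_j}$ and put
\[
H':=\bigoplus_{j\in\nn}\bigoplus_{\zeta\in Z_j}(\cc^{n_j}\oplus\cc),\qquad k_j:=(n_j+1)|Z_j|.
\]
On the summand indexed by $(j,\zeta)$ we let $b$ and $D'$ act by
\[
\begin{pmatrix}\alpha+b_j&0\\0&\alpha\end{pmatrix}
\qquad\text{and}\qquad
(2k_j)^j+\frac1{c_j}\begin{pmatrix}1&\zeta\\\zeta^*&1\end{pmatrix}.
\]
The $k_j$ eigenvalues of $D'$ belonging to the index $j$ are at least $(2k_j)^j$. Hence $(1+D'^2)^{-p/2}$ is of trace class for all $p>0$. The commutator $[D',b]$ acts on the same summand by
\begin{equation}\label{eq:block}
\frac1{c_j}\begin{pmatrix}0&-b_j\zeta\\\zeta^*b_j&0\end{pmatrix},
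\end{equation}
and only finitely many of these blocks are non-zero. So $T'=(\A',H',D')$ is a unital spectral triple. Denoting its seminorm by $L'$, we have
\[
\|b_j\|\le2\max_{\zeta\in Z_j}\|b_j\zeta\|\le2c_jL'(b).
\]
Since $c_j\to0$, Theorem \ref{t:rieffel} shows that $T'$ is a spectral metric space.

Let $z_j$ be the image of $y_j$ under the inclusion $\A\ot M_{n_j}(\cc)\subseteq\A\ot\A'$. Then $L_1(z_j)=L(y_j)$, while \eqref{eq:block} and the selfadjointness of $y_j$ give
\[
L_2(z_j)=\frac1{c_j}\max_{\zeta\in Z_j}\|y_jW_\zeta\|\le1.
\]
By \eqref{eq:product}, the seminorm of $T\times T'$ is bounded on the sequence $(z_j)$. However, for $j\ne k$ and $\alpha\in\cc$, the operator $z_j-z_k-\alpha$ has both $y_j-\alpha$ and $-\alpha$ as direct summands, so its norm is at least $1/2$. Thus $(z_j)$ is not totally bounded modulo scalars, and $T\times T'$ is not a spectral metric space.
\end{proof}

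\begin{proof}[Proof of Theorem \ref{t:main}]
The implication $(1)\Rightarrow(2)$ is Proposition \ref{p:onefactor}, and $(2)\Rightarrow(3)$ is trivial. The implications $(3)\Rightarrow(4)$ and $(4)\Rightarrow(1)$ are Proposition \ref{p:partner} and Proposition \ref{p:arveson}.
\end{proof}

\begin{cor}
If a spectral metric space $(\A,H,D)$ satisfies the conditions of Theorem \ref{t:main}, then the $C^*$-closure $A$ of $\A$ is exact.
\end{cor}
\begin{proof}
By \eqref{eq:psi}, the inclusion $A\subseteq\LL(H)$ is a point-norm limit of maps which factor through matrix algebras by unital completely positive maps. This is exactness, see \cite[Section 2.3]{BrOz}.
\end{proof}

\section{External products on the CAR algebra}
Put $N_n:=2^{n!}$ and $m_n:=N_1\cdots N_n$, so that $\log m_n/\log N_n\to1$. Let $\A$ be the union of the algebras
\[
\A_0:=\cc,\qquad\A_n:=M_{N_1}(\cc)\ot\dots\ot M_{N_n}(\cc)\cong M_{m_n}(\cc).
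\]
It is dense in the CAR algebra. Let $H$ be the GNS space of the tracial state $\tau$, let $P_n$ be the projection onto the image of $\A_n$ in $H$, and let $E_n:\A\to\A_n$ be the trace preserving conditional expectation. For $s>0$ we define
\[
D_s:=\sum_{n=1}^\infty N_n^s(P_n-P_{n-1}),\qquad T_s:=(\A,H,D_s).
\]
The elements of $\A_n$ commute with $P_k$ for $k\ge n$, so $T_s$ is a unital spectral triple. It is $p$-summable for $p>2/s$ because $P_n$ has rank $m_n^2$. The first estimate below is the one used in \cite{ChIv}, and the second is its matrix version.

\begin{lemma}\label{l:upper}
For a matrix $x$ over $\A$ put $x_n:=E_n(x)-E_{n-1}(x)$. Then
\begin{align*}
\|x_n\|&\le m_n^{1/2}N_n^{-s}L(x)\quad\text{for }x\in\A,\\
\|x_n\|&\le m_nN_n^{-s}L(x)\quad\text{for }k\in\nn\text{ and }x\in M_k(\A).
\end{align*}
\end{lemma}
\begin{proof}
We have $(P_n-P_{n-1})d(x)P_0=N_n^sx_nP_0$, and hence $\|\tau(x_n^*x_n)\|\le N_n^{-2s}L(x)^2$. For positive $y\in\A_n$ it holds that $\|y\|\le m_n\tau(y)$. For positive $y\in M_k(\A_n)$, the matrix $\tau(y)$ is the average of the conjugates of $y$ by the $m_n^2$ Weyl unitaries in $\A_n$, one of which is the identity. Therefore $y\le m_n^2\tau(y)$.
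\end{proof}

\begin{lemma}\label{l:lower}
Let $\mathcal N$ be a matrix algebra and let $z\in M_{N_n}(\cc)\ot\mathcal N$ be a projection, where $M_{N_n}(\cc)$ is the $n$-th tensor factor of $\A$. Then
\[
\|(d\ot1)(z)\|\le N_n^s\,\|(\tau\ot1)(z)\|^{1/2}.
\]
\end{lemma}
\begin{proof}
Put $\lambda_0:=0$ and $\lambda_k:=N_k^s$ for $k\ge1$. Since $z$ commutes with $P_k$ for $k\ge n$, we have
\[
(d\ot1)(z)=-\sum_{k<n}(\lambda_{k+1}-\lambda_k)[P_k,z].
\]
For $k<n$ it holds that $P_kzP_k=(\tau\ot1)(z)P_k$. Consequently,
\[
\|[P_k,z]\|=\|(1-P_k)zP_k\|\le\|zP_k\|=\|(\tau\ot1)(z)\|^{1/2}.
\]
The positive coefficients $\lambda_{k+1}-\lambda_k$ add up to $N_n^s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:car}]
For $s>1/2$ the series $\sum m_n^{1/2}N_n^{-s}$ converges. Summing the first estimate of Lemma \ref{l:upper} shows that $\|a-\tau(a)\|$ is bounded on $\{a\mid L(a)\le1\}$, and that $E_l(a)\to a$ uniformly on this set. Thus $T_s$ is a spectral metric space. For $s>1$ the second estimate gives the same conclusions uniformly in the matrix size, so $T_s$ is a matrix spectral metric space. Together with Proposition \ref{p:onefactor}, this proves the sufficiency in $(1)$, $(2)$ and $(3)$.

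For the converse statements, notice that two non-trivial projections in different tensor factors have a difference with both $1$ and $-1$ in its spectrum. They are therefore at distance one modulo scalars.

Let $p_n$ be a rank one projection in the $n$-th tensor factor. Lemma \ref{l:lower} gives $L(p_n)\le N_n^{s-1/2}$, so $T_s$ is not a spectral metric space for $s\le1/2$. In that case the elements $p_n\ot1$ show that $T_s\times T_t$ is not one either, and the same holds with $s$ and $t$ interchanged.

Next, let $e_{ij}$ be the matrix units of the $n$-th tensor factor and consider the projection
\[
z_n:=\frac1{N_n}\sum_{i,j=1}^{N_n}e_{ij}\ot e_{ij}\in\A\ot\A.
\]
Both $(\tau\ot1)(z_n)$ and $(1\ot\tau)(z_n)$ are equal to $N_n^{-2}$. By Lemma \ref{l:lower} and \eqref{eq:product}, the seminorm of $T_s\times T_t$ satisfies
\[
L(z_n)\le N_n^{s-1}+N_n^{t-1}.
\]
Hence $T_s\times T_t$ is not a spectral metric space when $s,t\le1$. This completes $(3)$, and the case $s=t$ completes $(2)$ by Proposition \ref{p:onefactor}. Finally, if $s=t<1$, then $L(z_n)\to0$, while $z_n$ takes the values $0$ and $1$ on suitable states. So the diameter is infinite.
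\end{proof}

\section{External products of hyperbolic groups}
For a group $G$ with word length $|\cdot|$, the associated triple consists of the left regular representation of $\cc[G]$ and multiplication by $|\cdot|$ on $\ell^2(G)$. Throughout this section, $C$ denotes constants which depend only on the groups under consideration and their generating sets.

\subsection{Schur multipliers}
Let $G$ be hyperbolic. We use the right invariant word metric $\rho(u,v):=|uv^{-1}|$ and the Gromov product $(u|v):=\frac12(|u|+|v|-\rho(u,v))$. There is an integer $\delta\ge0$ such that
\begin{equation}\label{eq:gromov}
(u|v)\ge\min\{(u|w),(w|v)\}-\delta\quad\text{for all }u,v,w\in G.
\end{equation}

For a kernel $K$ we let $\|K\|_S$ be the infimum of $\sup_u\|a(u)\|\cdot\sup_v\|b(v)\|$ over all representations $K(u,v)=\langle a(u),b(v)\rangle$ by vectors in a Hilbert space. This norm is submultiplicative under tensor products of kernels. Entrywise multiplication by $K$ increases the norm of an operator by a factor of at most $\|K\|_S$, see \cite[Chapter 8]{Pau}. The inclusion-exclusion step in the next proof is taken from Ozawa's work on weak amenability, \cite{Oza}.

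\begin{lemma}\label{l:gromov}
We have $\|\one[2(u|v)=k]\|_S\le C$ for all $k\in\zz$.
\end{lemma}
\begin{proof}
By taking differences, it suffices to treat $\one[(u|v)\ge m]$ for $m\in\frac12\nn_0$. Put
\[
b_u(w):=|u|-\rho(u,w)=2(u|w)-|w|.
\]
Then $b_u(w)\le|w|$ and $b_u(w)+b_v(w)\le2(u|v)$, with equality in the latter when $w$ lies on a geodesic from $u$ to $v$. With $c:=3\delta+2$ we define
\[
N(u):=\{w\in G\mid|w|\le m+c,\ b_u(w)\ge m-c\}.
\]
For $w,w'\in N(u)$ both $(u|w)$ and $(u|w')$ are at least $m-c$. Thus $(w|w')\ge m-c-\delta$, and so $\rho(w,w')\le4c+2\delta$. It follows that $N(u)$ has at most $C$ elements.

We claim that $(u|v)\ge m$ if and only if there is a $w\in N(u)\cap N(v)$ with $b_u(w)+b_v(w)\ge2m$. The condition is clearly sufficient. Suppose that $p:=(u|v)\ge m$.

If $p\ge m+\delta+1$, choose $w$ on a geodesic from $e$ to $u$ with $|w|=\lceil m\rceil+\delta$. Then $b_u(w)=|w|$. By \eqref{eq:gromov} we have $(v|w)\ge|w|-\delta$, and hence $b_v(w)\ge|w|-2\delta$. So $w$ is as required.

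If $p<m+\delta+1$, choose $w$ on a geodesic from $u$ to $v$ with $\rho(u,w)=|u|-\lceil p\rceil$. This is possible since $0\le|u|-p\le\rho(u,v)$. Then $b_u(w)=\lceil p\rceil$ and $b_v(w)=\lfloor p\rfloor$. By \eqref{eq:gromov} we have $p\ge\frac12(\lfloor p\rfloor+|w|)-\delta$, and hence $|w|\le\lceil p\rceil+2\delta\le m+c$. This proves the claim.

Consider the following subsets of $G\times\zz$, each with at most $C$ elements:
\begin{align*}
S(u)&:=\{(w,j)\mid w\in N(u),\ m-c\le j\le b_u(w)\},\\
S'(v)&:=\{(w,2m-b_v(w))\mid w\in N(v)\}.
\end{align*}
Since $b_v(w)\le m+c$ on $N(v)$, the claim says that $(u|v)\ge m$ exactly when $S(u)$ meets $S'(v)$. Therefore
\[
\one[(u|v)\ge m]=\sum_{Z\ne\emptyset}(-1)^{|Z|+1}\,\one[Z\subseteq S(u)]\,\one[Z\subseteq S'(v)],
\]
where $Z$ runs through the finite subsets of $G\times\zz$. This is an inner product of two vectors of norm at most $2^{C/2}$.
\end{proof}

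The next lemma is a variant of the $\ell^2$-estimate used in \cite{OzRi} to remove the far off-diagonal part of an operator.

\begin{lemma}\label{l:rows}
Let $K_\alpha$, $\alpha\in\nn_0$, be kernels on $G\times G$ and let $\psi\in\ell^2(\zz)$ be real-valued. Then
\[
\big\|\psi(|u|-|v|)K_{|v|}(u,v)\big\|_S\le\|\psi\|_2\cdot\sup_\alpha\|K_\alpha\|_S.
\]
\end{lemma}
\begin{proof}
Write $K_\alpha(u,v)=\langle a_\alpha(u),b_\alpha(v)\rangle$ with $\|b_\alpha(v)\|\le1$, and use the vectors $\bigoplus_\alpha\psi(|u|-\alpha)a_\alpha(u)$ and $\bigoplus_\alpha\one[|v|=\alpha]\,b_\alpha(v)$.
\end{proof}

We now sort triples of side lengths $(\alpha,\beta,\gamma)\in\nn_0^3$ into three classes. For $M\in\nn$ we write $1=B+U+V$, where
\begin{gather*}
B:=\one\big[|\beta-\gamma|\le M,\ |\alpha-\beta|\le M^3\big],\qquad U:=\one\big[|\beta-\gamma|>M\big],\\
V:=\one\big[|\beta-\gamma|\le M,\ |\alpha-\beta|>M^3\big].
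\end{gather*}
A function $F$ on $\nn_0^3$ determines two kernels on $G\times G$, namely
\[
F'(u,v):=F(\rho(u,v),|v|,|u|),\qquad F''(u,v):=F(|v|,|u|,\rho(u,v)).
\]

\begin{lemma}\label{l:classes}
We have $\|B'\|_S,\|B''\|_S\le CM^4$. Each of $U'$ and $V''$ is of the form $(|u|-|v|)K(u,v)$ with $\|K\|_S\le CM^{-1/2}$.
\end{lemma}
\begin{proof}
We use the identity $\rho(u,v)=|u|+|v|-2(u|v)$. It shows that each of $B'$ and $B''$ is a sum of at most $9M^4$ kernels of the form
\[
\one\big[|u|-|v|=s\big]\cdot\one\big[2(u|v)=|v|+t\big],\qquad s,t\in\zz.
\]
These have norm at most $C$ by Lemma \ref{l:gromov} and Lemma \ref{l:rows}.

Let $\psi_M(s):=1/s$ for $|s|>M$ and $\psi_M(s):=0$ otherwise, so that $\|\psi_M\|_2^2\le2/M$. Then
\begin{align*}
U'(u,v)&=(|u|-|v|)\,\psi_M(|u|-|v|),\\
V''(u,v)&=(|u|-|v|)\,\psi_{M^3}(|u|-|v|)\,K_{|v|}(u,v),
\end{align*}
where $K_\alpha(u,v):=\one[|2(u|v)-\alpha|\le M]$. Lemma \ref{l:gromov} gives $\|K_\alpha\|_S\le CM$, and Lemma \ref{l:rows} finishes the proof.
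\end{proof}

\subsection{The trace of a cube}
Let $G_1,\dots,G_r$ be hyperbolic groups with word lengths, and put $\Gamma:=G_1\times\dots\times G_r$. The external product of their triples has algebra $\A=\cc[\Gamma]$ with the reduced $C^*$-norm, and we denote its seminorm by $L$. By \eqref{eq:product}, $L(y)$ dominates the norm of each of the matrices
\begin{equation}\label{eq:entries}
\big((|u_i|-|v_i|)\,y(uv^{-1})\big)_{u,v\in\Gamma},\qquad i=1,\dots,r.
\end{equation}
Let $\tau$ be the canonical trace and put $\|y\|_2:=\tau(y^*y)^{1/2}$.

By \cite[Proposition 4.3]{OzRi}, every hyperbolic group satisfies a Haagerup-type condition. It says that
\begin{equation}\label{eq:haagerup}
\sum_{ghk=e}|a(g)b(h)c(k)|\le C\|a\|_2\|b\|_2\|c\|_2
\end{equation}
whenever each of the functions $a,b,c$ is supported on a sphere centered at $e$. The same inequality holds on $\Gamma$ for functions supported on products of spheres. Indeed, applying \eqref{eq:haagerup} in the last coordinate replaces $a,b,c$ by their $\ell^2$-norms in that coordinate, and one continues by induction.

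\begin{prop}\label{p:cubic}
With $\theta:=9^{-r}$ we have
\[
|\tau(y^3)|\le C\|y\|_2^{2+\theta}\big(\|y\|_2+L(y)\big)^{1-\theta}\quad\text{for all }y\in\A^1.
\]
\end{prop}
\begin{proof}
By continuity we may assume that $y$ is a non-zero element of $\cc[\Gamma]$. For a function $F$ on $\{(g,h,k)\in\Gamma^3\mid ghk=e\}$ we put
\[
\Lambda(F):=\sum_{ghk=e}F(g,h,k)\,y(g)y(h)y(k),
\]
so that $\Lambda(1)=\tau(y^3)$. Fix $M\in\nn$ and put $M_i:=M^{9^{i-1}}$ for $i\ge1$. These numbers satisfy
\begin{equation}\label{eq:scales}
(M_1\cdots M_{i-1})^4=(M_i/M)^{1/2}.
\end{equation}
Let $B_i,U_i,V_i$ be the functions $B,U,V$ with parameter $M_i$, evaluated at $(|g_i|,|h_i|,|k_i|)$. Then
\[
1=B_1\cdots B_r+\sum_{i=1}^rB_1\cdots B_{i-1}(U_i+V_i).
\]

In $\Lambda(B_1\cdots B_{i-1}U_i)$ we substitute $(g,h,k)=(uv^{-1},v,u^{-1})$, and in $\Lambda(B_1\cdots B_{i-1}V_i)$ we substitute $(g,h,k)=(v,u^{-1},uv^{-1})$. The first substitution produces the kernels $B'$ and $U'$, and the second produces $B''$ and $V''$. By Lemma \ref{l:classes}, each of the two sums takes the form
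\[
\sum_{u,v\in\Gamma}y(u^{-1})\cdot K(u,v)\,(|u_i|-|v_i|)\,y(uv^{-1})\cdot y(v),
\]
where $K$ is a tensor product of kernels on the factors and
\[
\|K\|_S\le C(M_1\cdots M_{i-1})^4M_i^{-1/2}=CM^{-1/2}.
\]
In view of \eqref{eq:entries}, each of them has absolute value at most $CM^{-1/2}L(y)\|y\|_2^2$.

For $\beta\in\zz^r$ let $y_\beta$ be the restriction of $y$ to $\{g\mid|g_i|=\beta_i\text{ for all }i\}$. The product version of \eqref{eq:haagerup} gives
\[
|\Lambda(B_1\cdots B_r)|\le C\sum_{s,t}\sum_\beta\|y_{\beta+s}\|_2\|y_\beta\|_2\|y_{\beta+t}\|_2,
\]
where $s,t\in\zz^r$ satisfy $|s_i|\le M_i^3$ and $|t_i|\le M_i$. The inner sum is at most $\|y\|_2^3$ by the Cauchy--Schwarz inequality. By \eqref{eq:scales} there are at most $CM^{(9^r-1)/2}$ pairs $(s,t)$. Altogether,
\[
|\tau(y^3)|\le C\big(M^{-1/2}L(y)+M^{(9^r-1)/2}\|y\|_2\big)\|y\|_2^2.
\]
Put $q:=1+L(y)/\|y\|_2$ and choose $M:=\lceil q^{2\theta}\rceil$. The right hand side is then at most $Cq^{1-\theta}\|y\|_2^3$, which is the desired bound.
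\end{proof}

\subsection{From the trace to the norm}

\begin{lemma}\label{l:degiorgi}
For every $\eta\in(0,1]$ there is a $\sigma>0$ such that $\|x\|\le2\eta$ for all selfadjoint $x\in\cc[\Gamma]$ with $L(x)\le1$ and $\|x\|_2\le\sigma$.
\end{lemma}
\begin{proof}
Let $m(t)$ be the mass of $(t,\infty)$ under the spectral distribution of $x$ with respect to $\tau$. Fix a smooth function $f:\rr\to[0,1]$ which vanishes on $(-\infty,0]$ and equals one on $[1,\infty)$. For $t\in\rr$ and $0<h\le1$, the element $y:=f((x-t)/h)$ lies in $\A^1$ by Lemma \ref{l:calculus}, and
\[
m(t+h)\le\tau(y^3),\qquad\|y\|_2^2\le m(t),\qquad\|y\|_2+L(y)\le\frac{1+\kappa(f)}h.
\]
Proposition \ref{p:cubic} therefore provides a constant $C_1>0$, independent of $x,t,h$, such that
\[
m(t+h)\le C_1h^{-1}m(t)^{1+\theta/2}.
\]
The numbers $a_k:=m((2-2^{-k})\eta)$ thus satisfy $a_{k+1}\le C_12^{k+1}\eta^{-1}a_k^{1+\theta/2}$ for $k\ge0$.

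Put $b:=2^{-2/\theta}$. Since $a_0\le\sigma^2/\eta^2$, we may choose $\sigma$, independently of $x$, so small that $2C_1\eta^{-1}a_0^{\theta/2}\le b$. Then $a_k\le b^ka_0$ for all $k$. Indeed, if this holds for some $k$, we get
\[
a_{k+1}\le C_12^{k+1}\eta^{-1}\cdot b^ka_0\cdot2^{-k}a_0^{\theta/2}\le b^{k+1}a_0.
\]
It follows that $m(2\eta)=0$. As $\tau$ is faithful on $C_r^*(\Gamma)$, we conclude that $x\le2\eta$. The same argument applies to $-x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:hyp}]
By Theorem \ref{t:rieffel} and a decomposition into real and imaginary parts, it suffices to show that
\[
\mathcal K:=\{x\in\cc[\Gamma]\mid x=x^*,\ L(x)\le1,\ \tau(x)=0\}
\]
is totally bounded in the $C^*$-norm. The column of \eqref{eq:entries} indexed by $v=e$ shows that $\sum_g|g_i|^2|x(g)|^2\le1$ for all $x\in\mathcal K$ and all $i$. Since $x(e)=0$ and balls are finite, $\mathcal K$ is totally bounded for $\|\cdot\|_2$. Let $\eta$ and $\sigma$ be as in Lemma \ref{l:degiorgi}. Applying that lemma to $(x-x')/2$ for $x,x'\in\mathcal K$, we see that a finite $\sigma$-net in $\mathcal K$ for $\|\cdot\|_2$ is a $4\eta$-net for the $C^*$-norm.
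\end{proof}

Repeated use of Proposition \ref{p:onefactor}, together with \eqref{eq:product}, gives the following combination of our results.

\begin{cor}
A finite external product is a spectral metric space whenever each factor is either a matrix spectral metric space or the word length triple of a hyperbolic group.
\end{cor}

\end{document}
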